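\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dg}[1]{\langle #1\rangle}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Or}{O}

\begin{document}
\title{Cubic fourfolds over $\Q$ and newforms of weight three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth cubic fourfold over $\Q$ whose transcendental lattice has rank two determines a newform of weight $3$ with rational coefficients and complex multiplication. We prove that all $65$ known CM fields of such newforms arise in this way. Under the generalized Riemann hypothesis it follows that, up to twist, every weight $3$ newform with rational coefficients occurs in the $L$-series of a smooth cubic fourfold over $\Q$. The proof combines a descent criterion with a construction based on the Coxeter--Todd lattice. We work out the field of class number $16$ as an example.
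\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Once a class of varieties is known to be modular, one wants to know which modular forms it accounts for. For elliptic curves over $\Q$ the construction of Eichler and Shimura gives the answer: all newforms of weight $2$ with rational coefficients. Mazur and van Straten raised the corresponding question for Calabi--Yau varieties.

In weight $3$ the candidates can be listed. A newform of weight $3$ with rational coefficients has complex multiplication by an imaginary quadratic field $K$. Sch\"utt \cite{SchCM} showed that the fields which occur are those whose class group has exponent at most $2$, and that $K$ determines the form up to twist. (The twists are quadratic, except that for $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$ the Hecke character also admits twists of order dividing $4$ and $6$.) There are $65$ known fields of this kind: $9,18,24,13$ and $1$ of class number $1,2,4,8$ and $16$. By Weinberger \cite{Wei} there is at most one more, and none if the generalized Riemann hypothesis holds. Elkies and Sch\"utt \cite{ES} realized the newforms of all $65$ fields by singular $K3$ surfaces over $\Q$.

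Hulek and Kloosterman \cite{HK} began the study of these forms in the cohomology of cubic fourfolds. They expressed the $L$-series of certain special cubic fourfolds through that of an associated $K3$ surface, and they found the newform of level $27$ in the Fermat cubic. More recently R.~Ito \cite{Ito} developed the theory of complex multiplication for cubic fourfolds. These results lead from a fourfold to a modular form. Here we go in the opposite direction.

\begin{Thm}\label{mainthm}
Let $K$ be one of the $65$ known imaginary quadratic fields with class group of exponent at most $2$. Then there is a smooth cubic hypersurface $X\subset\Ps^5_{\Q}$ whose transcendental lattice $T(X)$ has rank $2$, and a weight $3$ newform $f$ with rational coefficients and complex multiplication by $K$, such that
\[ L(T(X),s)\circeq L(f,s-1).\]
\end{Thm}

\begin{Cor}\label{maincor}
Assume the generalized Riemann hypothesis. Then every newform of weight $3$ with rational coefficients is, up to twist, the newform of a smooth cubic fourfold over $\Q$. Unconditionally, there is at most one exception up to twist.
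\end{Cor}

This is not a formal consequence of \cite{ES} and \cite{HK}. The passage from a $K3$ surface to a smooth cubic works only on an open subset of the moduli space, and a given singular $K3$ surface need not lie in it. In terms of lattices there are two competing requirements. The primitive algebraic classes on $X$ form a definite lattice $N$ of rank $20$. Smoothness forbids roots in $N$, which calls for a large discriminant. Descent to $\Q$ requires the Galois action on the discriminant group of $T(X)$ to come from isometries of $N$. If one enlarges the discriminant by rescaling $T(X)$ by an unramified prime $\ell$, then this action acquires a dihedral group of order $2(\ell\pm1)$. We meet both requirements by assembling $N$ from the Coxeter--Todd lattice and from small lattices, one for each relevant prime, which carry exactly these symmetries. The proof uses neither the surfaces of \cite{ES} nor a computer.

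The result has two limitations. It does not give equations when the class number exceeds $2$. Also, a cubic fourfold need not have any quadratic twists. For $26$ of the $38$ fields of class number greater than $2$, including the field of class number $16$, we obtain every twist (Theorem~\ref{twistthm}). We do not know whether this is possible for all $65$ fields.

Section~\ref{sec_geo} collects what we need about periods and settles class numbers $1$ and $2$. In Section~\ref{sec_descent} we prove the descent criterion. Section~\ref{sec_ct} reduces the problem to lattices of rank $10$, and these are constructed in Section~\ref{sec_lattices}. Section~\ref{sec_example} treats the discriminant $-5460$ explicitly.

\subsection{Conventions} The symbol $\circeq$ denotes equality outside finitely many Euler factors. Lattices are integral and nondegenerate, but may be odd. The norm of a vector $x$ is $x^2=(x,x)$. For a lattice $M$ we put $\widehat M=M\otimes\widehat\Z$ and $M_\ell=M\otimes\Z_\ell$, and $M(a)$ is $M$ with the form multiplied by $a$. We write $D(M)=M^\vee/M$ for the discriminant group with its bilinear form, and $D_\ell(M)$ for its $\ell$-part. Diagonal lattices are written $\dg{a_1,\dots,a_n}$. The lattices $A_2$ and $E_8$ are positive definite, and $U$ is the hyperbolic plane.

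\section{Periods of cubic fourfolds}\label{sec_geo}

Let $X$ be a smooth complex cubic fourfold with hyperplane class $h$. The orthogonal complement $\Lambda(X)$ of $h^2$ in $H^4(X,\Z)$ is isometric to
\[\Lambda=A_2\oplus U^2\oplus E_8^2,\]
see \cite{Has}. By \cite[Corollary 1.13.3]{Nik} this is the only even lattice of signature $(20,2)$ with discriminant form $D(A_2)$. Let $N(X)\subset\Lambda(X)$ be the lattice of Hodge classes and $T(X)$ its orthogonal complement. The space $N(X)_\Q$ consists of classes of algebraic cycles \cite{Zuc}.

\begin{Thm}\label{torelli}
Let $\varphi:\Lambda(X)\ra\Lambda(X')$ be a Hodge isometry. Then exactly one of $\varphi$ and $-\varphi$ is induced by an isomorphism $X\ra X'$, and this isomorphism is unique.
\end{Thm}
\begin{proof}
As $D(\Lambda)$ has order $3$, exactly one of $\pm\varphi$ extends to an isometry of $H^4$ preserving $h^2$. Now apply Voisin's Torelli theorem \cite{Voi} in its strong form \cite{Zhe}.
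\end{proof}

\begin{Def}
A \emph{pair} $(M,T)$ is a lattice $M$ of signature $(n,2)$ together with a primitive negative definite sublattice $T$ of rank $2$. It is \emph{rootless} if $T$ is orthogonal to no vector of norm $2$ in $M$ and to no vector of norm $2/3$ in $M^\vee$.
\end{Def}

\begin{Thm}\label{image}
Every rootless pair $(\Lambda,T)$ is isomorphic to $(\Lambda(X),T(X))$ for a smooth complex cubic fourfold $X$.
\end{Thm}
\begin{proof}
An orientation of $T$ defines a point of the period domain. The hypothesis says that it lies outside the divisors of discriminant $6$ and $2$. The complement of these divisors is the image of the period map, by Laza \cite{Laz} and Looijenga \cite{Loo}.
\end{proof}

If $T(X)$ has rank $2$, then the endomorphism field of the Hodge structure $T(X)_\Q$ is $\Q(\sqrt{-\det T(X)})$. We call it the \emph{CM field} of $X$.

\begin{Prop}\label{livne}
Let $X/\Q$ be a smooth cubic fourfold with $T(X)$ of rank $2$ and CM field $K$. Then $L(T(X),s)\circeq L(f,s-1)$ for a weight $3$ newform $f$ with rational coefficients and complex multiplication by $K$.
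\end{Prop}
\begin{proof}
This is Livn\'e's theorem \cite{Liv} on orthogonal motives of rank $2$ over $\Q$, applied in Hodge type $(3,1),(1,3)$. The traces of Frobenius on $T(X)$ are rational because those on $H^4(X)$ and on $N(X)$ are.
\end{proof}

So it suffices to find a fourfold over $\Q$ for each CM field. For small class number the construction of Shioda and Katsura \cite{SK} does this.

\begin{Prop}\label{smallh}
Theorem~\ref{mainthm} holds if $K$ has class number $1$ or $2$.
\end{Prop}
\begin{proof}
Let $E=\{g=0\}$ be a plane cubic with complex multiplication by $\mathcal O_K$, defined over the field $k=\Q(j(E))$ of degree at most $2$. Let $E'=\{g'=0\}$ be its conjugate, with $g'=g$ if $k=\Q$. The cubic fourfold $X$ given by $g(x)+g'(y)=0$ is smooth. It has a model in $\Ps^5_\Q$: if $k\neq\Q$, take the form $\Tr_{k/\Q}g$ on the $\Q$-vector space $k^3$.

Let $S$ and $S'$ be the cubic surfaces $g(x)=s^3$ and $g'(y)=-t^3$. The dominant rational map $S\times S'\dashrightarrow X$ given by $(tx:sy)$ becomes a morphism after blowing up $E\times E'$. The cohomology of $S\times S'$ is algebraic, so $T(X)_\Q$ embeds in a Tate twist of the transcendental part of $H^2(E\times E',\Q)$. The latter has rank $2$ and endomorphism field $K$.
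\end{proof}

\section{Descent}\label{sec_descent}

\begin{Def}
A \emph{lifting} for a pair $(M,T)$ is a continuous homomorphism $r:\Or(\widehat T)\ra\Or(T^\perp)$ such that, for every $g$, the isometry $\rho(g)=(g,r(g))$ of $\widehat M\otimes\Q$ preserves $\widehat M$.
\end{Def}

Note that $T^\perp$ is definite, so $r$ has finite image. Through $\rho$ the group $\Or(\widehat T)$ acts on $D(M)$. The use of genus theory in the next proof is modelled on the case of singular $K3$ surfaces, see \cite{SchK3}.

\begin{Prop}\label{descent}
Let $X$ be a smooth complex cubic fourfold with $T=T(X)$ of rank $2$, whose CM field $K$ has class group of exponent at most $2$. Assume that $T$ is stable under $\mathcal O_K$, that $D_p(T)\cong\Z/p$ for some prime $p\geq5$, and that $(\Lambda(X),T)$ has a lifting $r$.
\begin{enumerate}
\item The variety $X$ has a model over $\Q$ such that $\Gal(\overline\Q/\Q)$ acts on $N(X)$ by elements of $\pm r(\Or(\widehat T))$.
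\item If $\rho(-1)$ acts trivially on $D(\Lambda(X))$, then every quadratic twist of the resulting Galois representation on $\widehat T$ also comes from such a model.
\end{enumerate}
\end{Prop}
\begin{proof}
The prime $p$ ramifies in $K$, so the only Hodge isometries of $T$ are $\pm1$. Let $G$ be the kernel of the action of $\Or(\widehat T)$ on $D_p(T)$. Then $\Or(\widehat T)=G\times\{\pm1\}$. We identify $\widehat\Lambda(X)$ with the primitive part of the \'etale cohomology group $H^4(X,\widehat\Z(2))$.

Let $\sigma\in\Aut(\C)$. Transport of structure gives an isometry $\sigma_*:\widehat\Lambda(X)\ra\widehat\Lambda(X^\sigma)$. It respects cycle classes, so it maps $N(X)$ onto $N(X^\sigma)$ and $\widehat T$ onto $\widehat T(X^\sigma)$. Thus $T(X^\sigma)$ lies in the genus of $T$. Now $T$ is a multiple of a primitive binary form whose discriminant is that of $K$. Since the class group is killed by $2$, the genus of $T$ has one class, and $T$ has an isometry of determinant $-1$. So there is an isometry $\eta:T\ra T(X^\sigma)$ that preserves the orientations, that is, a Hodge isometry. We choose its sign so that
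\[g=\eta^{-1}\circ\sigma_*|_{\widehat T}\in G.\]
The isometry $\varphi=\sigma_*\circ\rho(g)^{-1}$ maps $\widehat\Lambda(X)$ onto $\widehat\Lambda(X^\sigma)$. It equals $\eta$ on $T$ and $\sigma_*\circ r(g)^{-1}$ on $N(X)$. Hence it is rational, and it is a Hodge isometry $\Lambda(X)\ra\Lambda(X^\sigma)$. By Theorem~\ref{torelli} one of $\pm\varphi$ comes from an isomorphism $X\ra X^\sigma$. In other words, $X$ has a $\sigma$-semilinear automorphism acting on $\widehat\Lambda(X)$ as $\pm\rho(g)$.

In particular the moduli point of $X$ is rational, and $X$ has a model $X_0$ over $\overline\Q$. The semilinear automorphisms of $X_0$ form a profinite group $\mathcal A$, an extension of $\Gal(\overline\Q/\Q)$ by the finite group $\Aut(X)$. Let $\mathcal A_0$ be the closed subgroup of those that act on $\widehat\Lambda(X)$ by elements of $\pm\rho(G)$. We have just seen that $\mathcal A_0\ra\Gal(\overline\Q/\Q)$ is surjective. An element of its kernel acts on $T$ by $\pm1$. Since $-1\notin G$, it acts on $\Lambda(X)$ by $\pm1$, and it is the identity by Theorem~\ref{torelli}. Thus $\mathcal A_0$ is the image of a continuous section, which is a descent datum. It is effective because $X_0$ is projective. This proves (1).

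In the situation of (2), the Hodge isometry $\rho(-1)$ comes from an involution of $X$. This involution commutes with $\mathcal A_0$ and acts on $T$ by $-1$. Twisting the model by it gives the required models.
\end{proof}

A model of $X$ need not be a hypersurface in $\Ps^5_\Q$: in general it only lies in a Severi--Brauer variety. Classes of norm $4$ remove this obstruction.

\begin{Lem}\label{brauer}
Let $Y/\Q$ be a model of a smooth cubic fourfold $X$. Suppose that $N(X)$ contains a class $v$ of norm $4$ whose Galois orbit has cardinality prime to $3$. Then $Y$ is isomorphic to a cubic hypersurface in $\Ps^5_\Q$.
\end{Lem}
\begin{proof}
The class $h$ embeds $Y$ in a Severi--Brauer variety $P$ of dimension $5$. Its class $\alpha\in\Br(\Q)$ is killed by $3$, because $3h=-K_Y$. So it suffices to show that $\alpha$ vanishes over the field of definition $k$ of $v$.

In the space of smooth cubics in $P_k$, consider the locus $\mathcal D$ of those with a primitive algebraic class of norm $4$. These are the special cubics of discriminant $12$. By \cite{Has}, $\mathcal D$ is a geometrically irreducible divisor whose general member contains a cubic scroll. The branches of $\mathcal D$ at a cubic $\{F=0\}$ correspond to the pairs $\pm w$ of such classes. Let $R$ be the Jacobian ring of $F$, and view $w$ as an element of $R_3$ by Griffiths' residue map. The branch of $\pm w$ is smooth, and its tangent space consists of the cubic forms $F'$ with $F'w=0$ in $R_6$. Distinct pairs give distinct tangent spaces. Hence the normalization $Z$ of $\mathcal D$ is smooth, and $(Y,\pm v)$ is a $k$-point of $Z$.

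For a geometric point $z=(F,\pm w)$ of $Z$, let $A_z$ be the space of linear forms $l$ such that $lQ$ is tangent to the branch for every quadric $Q$. By Macaulay duality this means $lw=0$ in $R_4$. A cubic scroll lies in a hyperplane $\{l=0\}$, and if $F$ vanishes on the scroll then so do all $F+lQ$. So $A_z\neq0$ for general $z$.

We exhibit a point with $\dim A_z=1$. For the Fermat cubic, $R$ is the tensor product of three rings $\C[x_i,y_i]/(x_i^2,y_i^2)$. Consider the plane $x_i=\zeta_iy_i$, $i=1,2,3$, where $\zeta_i^3=-1$. By the argument just given, its primitive class is killed by the three forms $x_i-\zeta_iy_i$. So this class is a nonzero multiple of $l_1l_2l_3$, where $l_i=x_i+\zeta_iy_i$. Changing $\zeta_2$ and $\zeta_3$ gives a second plane, meeting the first in one point. The difference $w$ of the two planes has norm $3+3-2=4$, and
\[w=l_1(c\,l_2l_3-c'l_2'l_3'),\qquad cc'\neq0.\]
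Write a linear form as $a_1+a_2+a_3$ according to the three factors. It kills $w$ if and only if
\[a_1l_1=0,\qquad a_2l_2=a_2l_2'=0,\qquad a_3l_3=a_3l_3'=0.\]
The solutions form a line.

By semicontinuity $\dim A_z=1$ at the generic point of $Z$. So $P$ has a hyperplane over $k(Z)$, and $\alpha$ vanishes in $\Br(k(Z))$. Since $Z$ has a smooth $k$-point, $\Br(k)\ra\Br(k(Z))$ is injective.
\end{proof}

\section{The Coxeter--Todd lattice}\label{sec_ct}

Let $\Theta$ be the Coxeter--Todd lattice. It occurs as the coinvariant lattice of symplectic automorphisms of order $3$ of cubic fourfolds, see \cite{LZ}. We use the following facts from \cite{CT}. The lattice $\Theta$ is even and positive definite of rank $12$, with $D(\Theta)\cong(\Z/3)^6$. Its minimal norm is $4$, and that of $\Theta^\vee$ is $4/3$. It is a module of rank $6$ over $\Z[\omega]$, where $\omega=e^{2\pi i/3}$. The $\Z[\omega]$-linear isometries form Mitchell's complex reflection group, with degrees $6,12,18,24,30,42$. This group has index $2$ in $\Or(\Theta)$. There is an exact sequence
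\begin{equation}\label{ext}
1\ra\langle\omega\rangle\ra\Or(\Theta)\ra\Or(D(\Theta))\ra1,
\end{equation}
in which $\Or(\Theta)$ has order $78382080$ and $\Or(D(\Theta))=\Or_6^-(\F_3)$ has order $26127360$.

\begin{Lem}\label{split}
The sequence \eqref{ext} splits over every subgroup of $\Or(D(\Theta))$ whose order is not divisible by $9$.
\end{Lem}
\begin{proof}
The class of the extension can be tested on a Sylow $3$-subgroup. If it were nonzero, there would be $g\in\Or(\Theta)$ with $g^3=\omega$. Then $g$ is $\Z[\omega]$-linear with characteristic polynomial $(t^3-\omega)^2$. So it has a $2$-dimensional eigenspace for a primitive ninth root of unity. By \cite[Theorem 3.4]{Spr} the dimension of such an eigenspace is at most the number of degrees divisible by $9$, which is $1$.
\end{proof}

\begin{Prop}\label{glue}
Let $(M,T)$ be a rootless pair with a lifting, where $M$ is even of signature $(8,2)$ and $D(M)\cong(\Z/3)^k$. Let $H$ be the image of $\Or(\widehat T)$ in $\Or(D(M))$, and suppose that $9$ does not divide $|H|$. Assume that either $k=5$, or $k=7$ and $D(M)$ contains an $H$-stable line isometric to $D(A_2)$.

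Then $M\oplus\Theta$ has an overlattice isometric to $\Lambda$ such that $(\Lambda,T)$ is a rootless pair with a lifting. This lifting extends the given one and acts on $\Theta$ through $H$. If $k=5$, it acts trivially on $D(\Lambda)$.
\end{Prop}
\begin{proof}
A nondegenerate form on $(\Z/3)^n$ is determined by $n$ and its signature modulo $8$ in the sense of \cite{Nik}. The signatures of $D(M)$, $D(\Theta)$ and $D(A_2)$ are $6$, $4$ and $2$. For $k=5$ this gives
\[D(\Theta)\cong D(M)(-1)\oplus D(A_2).\]
For $k=7$ write $D(M)=D'\oplus D(A_2)$, using the stable line. Then $D(\Theta)\cong D'(-1)$. Glue $M$ to $\Theta$ along $D(M)$ in the first case and along $D'$ in the second. The result is even, has signature $(20,2)$ and has discriminant form $D(A_2)$. So it is $\Lambda$. Both $M$ and $\Theta$ are primitive in it.

Transport the action of $H$ to $D(\Theta)$, letting $H$ act trivially on the summand $D(A_2)$ if $k=5$. By Lemma~\ref{split} this action comes from an action on $\Theta$. It preserves the glue, so we obtain the required lifting.

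A vector of $\Lambda^\vee$ orthogonal to $T$ has the form $x+y$, with $x\in\Theta^\vee$ and with $y\in M^\vee$ orthogonal to $T$. Norms in $M^\vee$ lie in $\frac23\Z$, and $y^2\neq2/3$. So each of $x$ and $y$ is either zero or of norm at least $4/3$. This excludes norm $2/3$. A vector of norm $2$ in $\Lambda$ would have $x=0$ or $y=0$. It would then lie in $M$ or in $\Theta$, which is impossible.
\end{proof}

\section{Lattices for the remaining fields}\label{sec_lattices}

From now on $K$ is one of the $38$ fields of class number greater than $2$, and $-d$ is its discriminant. The values of $d$ appear in Table~\ref{tab}. Neither $2$ nor $3$ splits in any of these fields.

\subsection{Blocks}
\begin{Def}
A positive definite lattice $B$ is an \emph{$\ell$-block} if some subgroup of $\Or(B)$ maps isomorphically onto $\Or(D_\ell(B))$.
\end{Def}

If $\ell$ is odd and $D_\ell(B)\cong\Z/\ell$, the subgroup $\{\pm1\}$ shows that $B$ is an $\ell$-block. We apply this to lattices of rank $1$, and to the lattices
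\[R_n=\begin{pmatrix}3&1\\1&(n+1)/3\end{pmatrix},\qquad n\equiv2\bmod3,\quad n\geq11,\]
which have determinant $n$ and minimal norm $3$.

For odd $\ell$, the orthogonal group of a plane over $\F_\ell$ is dihedral. Its order is $2(\ell-1)$ if the plane is hyperbolic and $2(\ell+1)$ if it is anisotropic. To realize these groups we define four lattices by their norms:
\begin{align*}
B_7&:\ \textstyle\sum_{i=1}^4\big(x_i^2+(x_i-x_{i+1})^2\big)\ \text{ on }\Z^4,\text{ with }x_5=-x_1,\\
C_7&:\ \textstyle\sum_{i=1}^3\big(x_i^2+2(x_i-x_{i+1})^2\big)\ \text{ on }\Z^3,\text{ with }x_4=x_1,\\
B_{11}&:\ \Tr_{\Q(\zeta_{12})/\Q}\big((1+\tfrac1{2\sqrt3})\,x\bar x\big)\ \text{ on }\Z[\zeta_{12}],\\
C_{11}&:\ \textstyle\sum_{i=1}^5\big(x_i^2+(x_i-x_{i+1})^2\big)\ \text{ on }\Z^5,\text{ with }x_6=x_1.
\end{align*}

\begin{Lem}\label{blocks}
The following lattices are $\ell$-blocks of minimal norm at least $3$.
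\[\begin{array}{c|cccccc}
B&A_2(5)&A_2(7)&B_7&C_7&B_{11}&C_{11}\\\hline
\ell&5&7&7&7&11&11\\
\det B&75&147&49&49&121&121\\
D_\ell(B)&\text{anis.}&\text{hyp.}&\text{anis.}&\text{hyp.}&\text{anis.}&\text{hyp.}
\end{array}\]
Moreover, $A_2(2)$ is a $2$-block, and $\dg{3,3}$ and $A_2(3)$ are $3$-blocks.
\end{Lem}
\begin{proof}
The group $\Or(A_2)$ has order $12$ and acts faithfully modulo $5$ and modulo $7$. This settles the first two columns.

The shift $x_i\mapsto x_{i+1}$ identifies $B_7$ with $\Z[\zeta_8]$ and its Gram matrix with multiplication by $3-\sqrt2$. So $D(B_7)\cong\Z[\zeta_8]/(3-\sqrt2)=\F_{49}$. The different of $\Z[\zeta_{12}]$ is generated by $2\sqrt3$, so $B_{11}$ is integral and $D(B_{11})\cong\Z[\zeta_{12}]/(1+2\sqrt3)=\F_{121}$. The roots of unity and complex conjugation generate groups of order $16$ and $24$, which act faithfully on these fields.

The Gram matrix of $C_7$ has eigenvalues $1,7,7$. That of $C_{11}$ has the eigenvalue $1$ and the double eigenvalues $(7\pm\sqrt5)/2$, whose product is $11$. In both cases the discriminant group is a plane over $\F_\ell$, on which the cyclic shift has two distinct eigenvalues, of order $3$ and $5$ respectively. Together with $-1$ and the reversal of the coordinates, the shift generates a faithfully acting group of order $12$, respectively $20$. In all four cases the order of the group determines the type of the plane.

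The bound on the minimal norm is visible from the formulas, except for $B_{11}$. There the inequality of arithmetic and geometric means gives the lower bound $4\sqrt{11/12}>3$.

Finally, the Weyl group of $A_2$ maps isomorphically onto $\mathrm{GL}_2(\F_2)$. The groups $\Or(\dg{3,3})$ and $\Or(A_2(3))$, of orders $8$ and $12$, act faithfully on the discriminant groups. These are an anisotropic plane over $\F_3$ and a form on $\Z/3\oplus\Z/9$, whose orthogonal groups also have orders $8$ and $12$.
\end{proof}

For $\ell\geq5$, rescaling by $3$ preserves the property of being an $\ell$-block, as well as the type of the plane.

We need two additive invariants of rational quadratic spaces, see \cite[Chapter 15]{CS}. The first is the \emph{oddity}, with values in $\Z/8$. If the space contains a unimodular $\Z_2$-lattice, it is the norm of a characteristic vector of that lattice. It is $a$ for $\dg a$ and $(n+1)/3$ for $R_n$, when $a$ and $n$ are odd. It is $0$ for the even lattices $A_2$, $A_2(5)$, $A_2(7)$ and $B_{11}$. It is also $0$ for $B_7$, where $(1,1,1,1)$ is characteristic of norm $8$. It is $4$ for $A_2(2)$.

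The second is the residue $\partial$ at $3$, with values in the Witt group $W(\F_3)=\Z/4$. For $u$ prime to $3$ we have $\partial\dg u=0$ and $\partial\dg{3u}=\left(\frac u3\right)$. We call $\left(\frac u3\right)$ the \emph{sign} of the line $D_3(\dg{3u})$. The line $D(A_2)$ has sign $-1$.

Table~\ref{tab} assigns to each $d$ a positive definite lattice $L$, given as an orthogonal sum. Each entry of a diagonal lattice counts as a separate summand, with one exception: a lattice in square brackets is a single summand. The two bracketed summands will be glued to $T$ at the prime $3$.

\begin{table}[ht]
\caption{The lattices $L$.}\label{tab}
\[\begin{array}{r|l|c}
d&L&k\\\hline
84&\dg{1,3,7}\oplus C_{11}(3)&7\\
120&\dg{1,3,10}\oplus C_{11}(3)&7\\
132&\dg{1,3,33}\oplus A_2(5)\oplus C_7(3)&7\\
168&\dg{1,42}\oplus A_2(5)\oplus B_{11}(3)&7\\
228,\,312,\,372,\,408,\,708&\dg{1,d/4}\oplus A_2(5)\oplus B_7(3)&7\\
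420&\dg{1,5,21}\oplus C_{11}(3)&7\\
555&\dg{1,3,5,111}\oplus B_7(3)&7\\
1092&\dg{1,3,7,39}\oplus B_{11}(3)&7\\\hline
280&\dg{1,3,5,14}\oplus B_{11}(3)&5\\
340,\,520,\,760&\dg{1,3,5,d/20}\oplus B_7(3)&5\\
532&\dg{1,3,7,19}\oplus B_{11}(3)&5\\
660,\,1380&\dg{1,5}\oplus R_{d/60}\oplus B_7(3)&5\\
840&\dg{1,5}\oplus R_{14}\oplus B_{11}(3)&5\\
1012&\dg{1,3,11,23}\oplus B_7(3)&5\\
1320&\dg{1,10}\oplus R_{11}\oplus B_7(3)&5\\
1428&\dg{1,7}\oplus R_{17}\oplus B_{11}(3)&5\\
1540&\dg{1,3,15,21}\oplus R_{11}(3)\oplus[\dg{3,3}]&5\\
1848&\dg{1,3}\oplus R_{11}\oplus R_{14}(3)\oplus A_2(5)&5\\
5460&\dg{1,5,7,13}\oplus B_{11}(3)&5\\\hline
195&\dg{1,3,5,39}\oplus A_2(2)\oplus A_2(7)&5\\
435,\,795&\dg{1,5}\oplus R_{d/15}\oplus B_7(3)&5\\
483&\dg{1,3,7,69}\oplus A_2(2)\oplus A_2(5)&5\\
595&\dg{1,15,21,51}\oplus B_{11}&5\\
627&\dg{1,3,11,57}\oplus A_2(2)\oplus A_2(5)&5\\
715&\dg{1,15,33,39}\oplus B_7&5\\
1155&\dg{3,15,21,33}\oplus A_2(2)\oplus[A_2(3)]&5\\
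1435&\dg{1,15,21,123}\oplus B_{11}&5\\
1995&\dg{1,5,7,19}\oplus B_{11}(3)&5\\
3003&\dg{1,7,33,39}\oplus A_2(2)\oplus A_2(5)&5\\
3315&\dg{1,3,5,13}\oplus R_{17}(3)\oplus A_2(2)&5
\end{array}\]
\end{table}

\begin{Lem}\label{inspect}
Every row of Table~\ref{tab} has the following properties.
\begin{enumerate}
\item $L$ has rank $8$, and $\det L$ equals $3d$ up to a rational square.
\item The determinant of each summand has at most one prime factor $\ell\geq5$. Such a prime occurs in only one summand, which is an $\ell$-block. The form $D_\ell(L)$ is a line, an anisotropic plane or a hyperbolic plane according as $\ell$ is ramified, inert or split in $K$.
\item If $d\equiv4\bmod8$, then $D_2(L)=0$. If $8\mid d$, then $D_2(L)\cong\Z/2$. If $d$ is odd, then the sum of the summands other than $A_2(2)$ has odd determinant and oddity $0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Property (1) is read off from the determinants. For (2), one compares Lemma~\ref{blocks} with the following criteria. The prime $5$ is inert if $d\equiv2,3\bmod5$, the prime $7$ if $d\equiv1,2,4\bmod7$, and the prime $11$ if $d\equiv1,3,4,5,9\bmod11$. They split for the other nonzero residues.

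For (3) only the oddities need checking. Adding the values listed above gives
\[\begin{array}{c|ccccccc}
d&195&435&483&555&595&627&715\\\hline
&48&16&80&120&88&72&88
\end{array}\]
\[\begin{array}{c|cccccc}
d&795&1155&1435&1995&3003&3315\\\hline
&24&72&160&32&80&40
\end{array}\]
and all these numbers are divisible by $8$.
\end{proof}

\subsection{The construction}
\begin{Prop}\label{construct}
For every row of Table~\ref{tab} there is a pair $(M,T)$ with a lifting which satisfies the hypotheses of Proposition~\ref{glue}, with the value of $k$ given in the table. The lattice $T$ is a fractional ideal of $K$ with a negative multiple of the norm form, and $D_p(T)\cong\Z/p$ for the primes $p\geq5$ dividing $d$.

If $d\neq1155$, then $T^\perp$ contains a vector of norm $4$ which the lifting preserves up to sign. If $d=1155$, then $H$ is a $2$-group.
\end{Prop}
\begin{proof}
Put $V=(A_2^3\oplus U^2)\otimes\Q$. This space has signature $(8,2)$, determinant $3$ up to squares, oddity $0$ and $\partial V=1$. It contains a unimodular $\Z_\ell$-lattice for every $\ell\neq3$.

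\emph{Step 1: the space $L_\Q$ embeds in $V$.} By the Hasse--Minkowski theorem this is a local question, and there is no obstruction at the real place. Suppose $\ell$ does not split in $K$. Then binary spaces of determinant $d$ over $\Q_\ell$ exist with either Hasse invariant, and one of them is a complement for $L\otimes\Q_\ell$. If $\ell$ splits, then $\ell\geq5$, and $L\otimes\Q_\ell$ contains a unimodular lattice by Lemma~\ref{inspect}(2). In this case the hyperbolic plane is a complement. Thus
\[V=W\oplus L_\Q,\]
with $W$ negative definite of determinant $d$. We identify $W$ with $K$, the norm of $x$ being $\lambda x\bar x$ for some rational $\lambda<0$.

\emph{Step 2: a fractional ideal $T'\subset W$.} We choose $T'$ one prime at a time.

Let $\ell\geq5$. If $\ell$ is ramified, choose $T'_\ell$ so that $D_\ell(T')$ is a line. If $\ell$ is inert, choose it so that $D_\ell(T')$ is zero or an anisotropic plane. If $\ell$ is split, choose it so that $D_\ell(T')$ is an $\F_\ell$-vector space of the same dimension as $D_\ell(L)$. Since $V$ contains a unimodular $\Z_\ell$-lattice, $D_\ell(T')\oplus D_\ell(L)$ is zero in the Witt group of $\F_\ell$. With Lemma~\ref{inspect}(2) we obtain an isometry
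\[\gamma_\ell:D_\ell(T')(-1)\ra D_\ell(L).\]

Let $\ell=2$. If $d$ is even, choose $T'_2\cong\dg{u,ud/4}$ with $u$ a unit. If $d$ is odd, then $2$ is inert, and we can choose $T'_2$ isometric to one of $A_2\otimes\Z_2$ and $A_2(2)\otimes\Z_2$. These have oddity $0$ and $4$. By Lemma~\ref{inspect}(3) the second case occurs exactly when $A_2(2)$ is a summand of $L$. In all cases there is an isometry of bilinear forms $\gamma_2:D_2(T')(-1)\ra D_2(L)$.

Let $\ell=3$ and $d\neq1155,1540$. Choose $T'_3$ so that $D_3(T')$ is killed by $3$. Its dimension is $1$ if $3\mid d$. Otherwise its dimension is $0$ or $2$, according as $\partial W=1-\partial L$ is $0$ or $2$. We have $\partial L=-1$ for $d=595,715,1435$, and $\partial L=1$ in the other rows under consideration with $3\nmid d$. In each row this gives $D_3(T')\oplus D_3(L)\cong(\Z/3)^k$.

For $d=1540$ we have $\partial L=3$, so $\partial W=2$. We can therefore take $T'_3\cong\dg{-3,-3}\otimes\Z_3$. For $d=1155$ we have $\partial L=0$, so $\partial W=1$, and $d/3$ is a square in $\Q_3$. We can therefore take $T'_3\cong A_2(-3)\otimes\Z_3$. In these two rows we obtain an isometry $\gamma_3$ from $D_3(T')(-1)$ to the discriminant form of the bracketed summand. The other summands contribute $(\Z/3)^5$.

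\emph{Step 3: an odd lattice with a lifting.} Let $\Omega$ be the overlattice of $T'\oplus L$ defined by the graphs of the $\gamma_\ell$. It contains $T'$ and $L$ primitively, and $D(\Omega)\cong(\Z/3)^k$.

Let $g=(g_\ell)\in\Or(\widehat T')$. For each prime $\ell$ such that the source of $\gamma_\ell$ has order greater than $2$, its target is $D_\ell(B)$ for a summand $B$ which is an $\ell$-block. Different primes belong to different summands. Fix a subgroup of $\Or(B)$ as in the definition of a block, and let $g$ act on $B$ by the element of this subgroup that induces $\gamma_\ell g_\ell\gamma_\ell^{-1}$. Let $g$ act trivially on the remaining summands. This preserves the graph of every $\gamma_\ell$, since a group of order $2$ has no nontrivial automorphisms. So we have a lifting $r'$ for $(\Omega,T')$.

\emph{Step 4: an even neighbour.} Let $e$ generate the summand $\dg1$ of $L$, or the summand $\dg3$ if $d=1155$. The lattice $\Omega_2$ is odd and unimodular, and a characteristic vector $w$ satisfies $w^2\equiv0\bmod8$. Its even sublattice is therefore contained in exactly two even unimodular $\Z_2$-lattices, obtained by adjoining $w/2$ and $w/2+e$. Let $M\subset V$ be the lattice which equals one of these at $2$ and equals $\Omega$ at all other primes. It is even, and $D(M)=D(\Omega)$.

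The action of $\Or(\widehat T')$ permutes the two even lattices through a character $\varepsilon$ with values in $\Z/2$. The reflection $s$ in $e$ preserves $\Omega$ and commutes with this action. It interchanges the two even lattices, because it changes $w/2$ by an odd multiple of $e$. Hence, if we put
\[r(g)=r'(g)\,s^{\varepsilon(g)},\]
then $(g,r(g))$ preserves $\widehat M$.

If $y\in M_2$ does not lie in $\Omega_2$, then $2y$ is characteristic in $\Omega_2$. Consequently
\begin{equation}\label{shadow}
y\in M_2\setminus\Omega_2\ \Longrightarrow\ y\text{ is orthogonal to no vector of odd norm in }\Omega_2.
\end{equation}
As $W$ is orthogonal to $e$, the lattice $T=M\cap W$ is the even sublattice of $T'$. This is $T'$ if $d$ is odd, and $\mathfrak pT'$ if $d$ is even, where $\mathfrak p$ is the prime above $2$. So $T$ is a fractional ideal, $\Or(\widehat T)=\Or(\widehat T')$, and $r$ is a lifting for $(M,T)$. It preserves $2e\in M$ up to sign.

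\emph{Step 5: the pair $(M,T)$ is rootless.} We have $\Omega\cap L_\Q=L$. Put $L^\sharp=(\Omega^\vee\cap L_\Q)(3)$. This lattice is obtained from $L$ summand by summand. For $\det B$ prime to $3$, the summands $B$ and $B(3)$ are interchanged. The summands $A_2(2)$, $A_2(5)$ and $A_2(7)$ are unchanged up to isometry. A bracketed summand is rescaled by $3$. So in both $L$ and $L^\sharp$ at most one summand is $\dg1$, and all the others have minimal norm at least $3$. In particular, neither lattice contains a vector of norm $2$.

Suppose that $y\in L_\Q$ has norm $2$ and lies in $M$, or has norm $2/3$ and lies in $M^\vee$. By what we have just shown, $y\notin\Omega_2$. If $d$ is even this contradicts \eqref{shadow}, because $T'$ is odd. If $d$ is odd, then $2y$ is a vector of norm $8$ in $L$ or in $L^\sharp$. By \eqref{shadow} it has a nonzero component in every odd summand. But in each row with $d$ odd, the minimal norms of the odd summands add up to more than $8$, both in $L$ and in $L^\sharp$. This is a contradiction.

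\emph{Step 6: the action on $D(M)$.} The form $D(M)$ is the orthogonal sum of the unglued pieces $D_3(T')$ and $D_3(B)$, and each piece is $H$-stable. The orthogonal group of a line or a plane over $\F_3$ is a $2$-group. In each row at most one piece has larger dimension. It comes from $B_7(3)$, $C_7(3)$, $B_{11}(3)$ or $C_{11}(3)$, on which we act through a group of order $16$, $12$, $24$ or $20$. So $9\nmid|H|$, and $H$ is a $2$-group if $d=1155$.

Let $k=7$. Since $\partial V=1$, any diagonalization of $D(M)$ has an odd number of lines of sign $-1$. In these rows $D(M)$ is the sum of stable lines and of one piece $D_3(B(3))$ with $\det B$ a square. That piece accounts for an even number of such lines. So one of the stable lines has sign $-1$ and is isometric to $D(A_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{smallh} we may assume that $d$ occurs in Table~\ref{tab}. Propositions~\ref{construct} and~\ref{glue} give a rootless pair $(\Lambda,T)$ with a lifting. By Theorem~\ref{image} it belongs to a smooth complex cubic fourfold $X$, whose CM field is $K$. Proposition~\ref{descent}(1) gives a model of $X$ over $\Q$.

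If $d\neq1155$, the Galois group preserves the class $2e$ of norm $4$ up to sign. If $d=1155$, it acts on $\Theta\subset N(X)$ through a $2$-group, and $\Theta$ contains vectors of norm $4$. In both cases the model is a cubic in $\Ps^5_\Q$ by Lemma~\ref{brauer}. Now apply Proposition~\ref{livne}.
\end{proof}

Corollary~\ref{maincor} follows by the results of Sch\"utt and Weinberger quoted in the introduction. The rows with $k=5$ give more.

\begin{Thm}\label{twistthm}
Let $d$ be one of the $26$ numbers with $k=5$ in Table~\ref{tab}. Then for every weight $3$ newform $f$ with rational coefficients and complex multiplication by $\Q(\sqrt{-d})$ there is a smooth cubic $X\subset\Ps^5_\Q$ with $L(T(X),s)\circeq L(f,s-1)$.
\end{Thm}
\begin{proof}
These newforms are quadratic twists of one another \cite{SchCM}. By Proposition~\ref{glue} the lifting acts trivially on $D(\Lambda)$, so Proposition~\ref{descent}(2) provides a model for each twist. Lemma~\ref{brauer} applies to these models as before.
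\end{proof}

\section{The field of discriminant $-5460$}\label{sec_example}

We close by making the construction explicit for $K=\Q(\sqrt{-1365})$, whose class group is $(\Z/2)^4$. Here one can take
\[T'=\dg{5,273}(-11)=\dg{-55,-3003},\qquad L=\dg{1,5,7,13}\oplus B_{11}(3),\]
where $B_{11}$ has, in the basis $1,\zeta_{12},\zeta_{12}^2,\zeta_{12}^3$, the Gram matrix
\[\begin{pmatrix}4&1&2&0\\1&4&1&2\\2&1&4&1\\0&2&1&4\end{pmatrix}.\]
The lattice $T'$ can be glued to $\dg5$, $\dg7$ and $\dg{13}$, because $55/5=11$, $3003/7=429$ and $3003/13=231$ are squares modulo $5$, $7$ and $13$ respectively. It can be glued to $B_{11}(3)$, because both discriminant forms at $11$ are anisotropic planes. The resulting lattice $\Omega$ has discriminant group $(\Z/3)^5$. Its oddity is
\[-55-3003+1+5+7+13=-3032\equiv0\bmod8,\]
so it has an even neighbour $M$. Gluing $M$ to the Coxeter--Todd lattice gives a smooth cubic fourfold $X$, whose transcendental lattice is the even sublattice of $T'$:
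\[T(X)\cong-11\begin{pmatrix}20&10\\10&278\end{pmatrix}.\]

The ramified primes $5$, $7$ and $13$ occupy only three of the eight dimensions of $L$. The factor $11$ fills four more without creating roots. The dihedral group of order $24$ which it brings into the Galois action is supplied by the symmetries of $\Z[\zeta_{12}]$. By Theorem~\ref{twistthm}, the models over $\Q$ of this single fourfold account for all weight $3$ newforms with rational coefficients and complex multiplication by $K$.

\end{document}
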